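\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\lb{\Lambda}
\def\lbb{\Lambda_b}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}
\def\AT{{\cal A}_T}

\begin{document}
\title{Triple product asymmetries in $\lbb\to\lb\pi^+\pi^-$ from the electromagnetic penguin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard model gives a CP-odd triple product asymmetry in $\lbb\to\lb\pi^+\pi^-$ with the pions in a P wave, where factorization has so far been found to give none. Its origin is $b\to s\gamma^*$ followed by $\gamma^*\to\pi^+\pi^-$. In factorization we obtain it in closed form, free of form factors. At the $\rho$ peak it is 8\% (17\%) times the $\lbb$ polarisation for $N_c=3$ (2). For tree amplitudes of arbitrary size and strong phase, it is fixed up to two signs by unpolarised rates and obeys a sharp bound, and $BR(\lbb\to\lb\rho^0)\gtrsim1.1\times10^{-7}$ for central inputs.

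\medskip
PACS number(s): 11.30.Er, 13.30.Eg, 14.20.Mr
\end{abstract}
\maketitle

This paper concerns the $T$-odd triple product correlations (TPC's) of $\lbb\to\lb\pi^+\pi^-$ at dipion masses below about 1 GeV. A $T$-odd variable $O$ defines the asymmetry
\be
A_T=\frac{\Gamma(O>0)-\Gamma(O<0)}{\Gamma(O>0)+\Gamma(O<0)} .
\ee
Strong phases alone can make it nonzero \cite{gv}. We therefore compare it with $\bar A_T$, formed from the CP image of $O$ in the conjugate decay, and use the triple product asymmetry (TPA)
\be
\AT=\frac{\Gamma A_T-\bar\Gamma\bar A_T}{\Gamma+\bar\Gamma}.
\label{tpa}
\ee
For $\Gamma=\bar\Gamma$ this is the usual $(A_T-\bar A_T)/2$.

Arunagiri and Geng \cite{ag} considered four TPC's in this decay and quoted TPA's between 1.4 and 7.2\%. Bensalem, Datta and London \cite{bdl} found that in factorization a TPA needs a right-handed coupling of the $b$ quark, and that the TPA's for a baryon and a vector meson are at most $O(1\%)$. Geng and Liu \cite{gl} gave the full angular distribution of $\lbb\to\lb V$, including $V=\rho^0$. They concluded that the factorized helicity amplitudes share one phase, so that $T$-violating effects are absent. Related observables are treated in \cite{other}, and the field is reviewed in \cite{rev}. LHCb has now observed the decay, with a branching ratio of $(5.3\pm0.4\pm0.5\pm0.5)\times10^{-6}$ \cite{lhcb}.

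The Hamiltonians of \cite{ag,gl} omit the electromagnetic dipole operator, which does couple to the right-handed $b$ quark. Beneke, Rohrer and Yang \cite{bry} showed that its photon pole enhances the transverse amplitude of $B\to VV$ decays with a neutral vector meson, and normalised the effect to the radiative decay. We take both ideas from them. The present mode is especially sensitive to this term because, as in $B_s\to\phi\rho^0$ \cite{hsv}, QCD penguins cannot produce the $\rho^0$. We first derive the P-wave amplitude, its rate and all of its TPC's in factorization. We then give up factorization of the tree amplitude, and finally turn to unpolarised $\lbb$'s.

We use the operator basis of \cite{bbns}, with $\lambda_q=V_{qb}V_{qs}^*$. Two pions in a P wave have $I=1$, and both baryons have $I=0$. Among the four-quark operators, only the $\Delta I=1$ parts can therefore contribute. After a Fierz transformation those of the tree operators are
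\begin{align}
\hat Q_1&=\tfrac12(\bar s_ib_j)_{V-A}(\bar u_ju_i-\bar d_jd_i)_{V-A},\nonumber\\
\hat Q_2&=\tfrac12(\bar sb)_{V-A}(\bar uu-\bar dd)_{V-A}.
\end{align}
The isovector part of $\sum_qe_q\bar qq$ is $(\bar uu-\bar dd)/2$, so the electroweak penguins obey $\hat Q_9=\frac32\hat Q_2$ and $\hat Q_{10}=\frac32\hat Q_1$, as in \cite{nr}. We drop $Q_{7,8}$, whose coefficients are small. Eliminating $\hat Q_1$ in favour of the full tree operator $U=C_1\hat Q_1+C_2\hat Q_2$ gives
\be
{\cal H}_{eff}=\frac{G_F}{\sqrt2}\lambda_t\left[\epsilon\,U+\kappa\,\hat Q_2-C_{7\gamma}Q_{7\gamma}\right],
\label{ham}
\ee
where $Q_{7\gamma}=-(em_b/8\pi^2)\,\bar s\sigma_{\mu\nu}(1+\gamma_5)F^{\mu\nu}b$ and
\be
\epsilon=\frac{\lambda_u}{\lambda_t}-\frac{3C_{10}}{2C_1}\equiv-|\epsilon|e^{-i\phi},
\qquad
\kappa=-\frac32\left(C_9-\frac{C_2C_{10}}{C_1}\right).
\label{eps}
\ee
Apart from the overall $\lambda_t$, the only weak phase is in $\epsilon$.

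Our results rest on the following assumptions.
\begin{itemize}
\item[(i)] Isospin is conserved, except that the photon from $Q_{7\gamma}$ may turn into the pion pair. This term is taken at lowest order.
\item[(ii)] The baryon matrix elements obey the heavy quark relation \cite{mrr}
\be
\langle\lb|\bar s\,\Gamma\,b|\lbb\rangle=\bar u_\lb(F_1+F_2\,v\!\!\!/)\,\Gamma\,u_{\lbb},
\label{hq}
\ee
for any Dirac matrix $\Gamma$, with real $F_{1,2}$ and $v$ the $\lbb$ velocity.
\item[(iii)] $\hat Q_2$, a product of colour singlet currents, factorizes.
\item[(iv)] $\langle U\rangle=a_2\langle\hat Q_2\rangle$, with a single complex number $a_2$.
\end{itemize}
Assumptions (ii)--(iv) are the framework of \cite{ag}, where $a_2=C_2+C_1/N_c$. We remove (iv) later.

Let $q=p_{\pi^+}+p_{\pi^-}$, $k=p_{\pi^+}-p_{\pi^-}$ and $s=q^2$, so that $k\cdot q=0$. The isovector and electromagnetic currents create the pair with the same amplitude $F_\pi(s)k^\mu$. With $iD=i\partial+ee_qA$, Maxwell's equation gives $\langle\pi\pi|A^\mu|0\rangle=eF_\pi k^\mu/s$. Then $\langle\sigma_{\mu\nu}F^{\mu\nu}\rangle=2eF_\pi\,k\!\!\!/\,q\!\!\!/\,/s$, and the P-wave amplitude is
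\be
{\cal M}=\sqrt2\,G_F\lambda_tF_\pi\,
\langle\lb|\bar s\,k\!\!\!/\left[(\kappa+\epsilon a_2)P_L+\frac{\delta}{s}\,q\!\!\!/\,P_R\right]b|\lbb\rangle,
\qquad
\delta=\frac{\alpha m_bC_{7\gamma}}{\pi},
\label{amp}
\ee
with $P_{L,R}=(1\mp\gamma_5)/2$.

To evaluate it, put the $\lbb$, of mass $M$, at rest. Let the $\lb$, of mass $m$, move along $+\hat z$ with energy $E$ and momentum $p$. Define
\be
q_\pm=M-E\pm p,\qquad q_+q_-=s,\qquad \beta=\sqrt{1-4m_\pi^2/s}.
\ee
Let $\hat n=(\sin\theta,0,\cos\theta)$ be the $\pi^+$ direction in the dipion rest frame, reached by a boost along $z$. In the $\lbb$ frame,
\be
k=\beta\left(-p\cos\theta,\ \sqrt s\sin\theta,\ 0,\ (M-E)\cos\theta\right).
\ee
In the chiral representation the spinors are $u_{\lbb}=\sqrt M(w,w)$ and $u_\lb=(\sqrt{E-p\sigma_z}\,w',\sqrt{E+p\sigma_z}\,w')$.

On $u_{\lbb}$, the operator $q\!\!\!/\,P_R$ acts like $P_L$ with $w$ multiplied by $q^0-\vec q\cdot\vec\sigma=\mathrm{diag}(q_+,q_-)$. The square bracket in eq. (\ref{amp}) thus multiplies $w$ by $\mathrm{diag}(T,L)$, where
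\be
T=R_T+\epsilon a_2,\quad L=R_L+\epsilon a_2,\qquad
R_T=\kappa+\frac{\delta}{q_-},\quad R_L=\kappa+\frac{\delta}{q_+}.
\label{TL}
\ee
Next, $k\!\!\!/$ multiplies the result by $k^0+\vec k\cdot\vec\sigma$ and moves it to the lower components. Contraction with $\bar u_\lb(F_1+F_2\gamma^0)$ then gives, for $\lb$ helicity $\pm\frac12$, the factor
\be
\xi_\pm=F_1\sqrt{E\mp p}+F_2\sqrt{E\pm p}.
\ee
With rows labelled by the $\lb$ spin and columns by the $\lbb$ spin, both in the order $+\frac12,-\frac12$ along $z$, we arrive at
\be
{\cal M}={\cal N}
\begin{pmatrix}r&0\\0&1\end{pmatrix}
\begin{pmatrix}q_-\cos\theta&\sqrt s\sin\theta\\ \sqrt s\sin\theta&-q_+\cos\theta\end{pmatrix}
\begin{pmatrix}T&0\\0&L\end{pmatrix},
\label{mat}
\ee
where ${\cal N}=\sqrt{2M}\,G_F\lambda_tF_\pi\beta\,\xi_-$ and $r=\xi_+/\xi_-$. The conjugate decay follows from $\lambda_t\to\lambda_t^*$ and $\epsilon\to\epsilon^*$, with $\hat z$ and $\hat n$ taken opposite to the $\bar\lb$ and $\pi^-$ directions.

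The ratio $r$ vanishes in the large recoil limit \cite{scet}. The form factors used in \cite{ag}, $F_1=0.473$ and $F_2=-0.117$, give $r=-0.047$ at the $\rho$ mass. Hence $T$ and $L$ describe essentially a transverse and a longitudinal pion pair. The decisive point is that $q_-\approx s/M$ is small, so that the dipole shifts $T$ and hardly affects $L$. The two then have different weak phases.

Squaring eq. (\ref{mat}) and multiplying by the phase space and flux factor $p\beta/(128\pi^3M^2)$, we get
\be
\frac{d\Gamma}{ds}=\frac{G_F^2|\lambda_t|^2|F_\pi|^2\beta^3p\,\xi_-^2}{384\pi^3M}\,D,
\qquad
D=(2s+r^2q_-^2)|T|^2+(q_+^2+2r^2s)|L|^2 .
\ee
For $\lbb\to\lb\gamma$, $eF_\pi k^\mu/s$ in the dipole term is replaced by a polarisation vector. Only the lower left matrix element survives, with modulus $2\sqrt M\,G_F|\lambda_t\delta|\,\xi_-(0)\,q_{+0}/e$, where $q_{+0}=(M^2-m^2)/M$. This gives
\be
\Gamma_\gamma=\frac{G_F^2|\lambda_t|^2\delta^2\xi_-^2(0)\,q_{+0}^3}{32\pi^2\alpha M},
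\qquad
\frac1{\Gamma_\gamma}\frac{d\Gamma}{ds}=\frac{\alpha\beta^3|F_\pi|^2}{12\pi}\,
\frac{\xi_-^2(s)}{\xi_-^2(0)}\,\frac{p\,D}{q_{+0}^3\,\delta^2}.
\label{rate}
\ee
The size of the baryon form factor drops out of the ratio. When the pole dominates, the ratio reduces to the internal conversion factor $\alpha\beta^3|F_\pi|^2/(12\pi s)$, as it should.

We now turn to the TPC's. For $\lbb$ polarisation $\vec P$ and $\lb$ spin direction $\vec\zeta$, the rate is proportional to $\frac14\sum\zeta_\mu P_\nu C_{\mu\nu}$, where
\be
C_{\mu\nu}=\mathrm{Tr}\,[\sigma_\mu{\cal M}\sigma_\nu{\cal M}^\dagger],\qquad \sigma_0=\zeta_0=P_0=1 .
\ee
Reversing all momenta and spins, and then rotating by $\pi$ about $\hat y$, changes only the signs of $\zeta_y$ and $P_y$. There are therefore exactly six $T$-odd coefficients, those with a single index $y$. For any matrix ${\cal M}=\left(\begin{smallmatrix}m_1&m_2\\m_3&m_4\end{smallmatrix}\right)$ they are
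\begin{align}
C_{0y},\ C_{zy}&=2\,\im(m_1m_2^*\pm m_3m_4^*),\nonumber\\
C_{y0},\ C_{yz}&=-2\,\im(m_1m_3^*\pm m_2m_4^*),\label{six}\\
C_{xy},\ C_{yx}&=2\,\im(m_3m_2^*\pm m_1m_4^*).\nonumber
\end{align}
The amplitude written in \cite{ag} is a complex number times $q^\mu\langle\lb|\bar s\gamma_\mu P_Lb|\lbb\rangle$. By the algebra above, the latter is the real matrix $\sqrt M\,\mathrm{diag}(\xi_+q_-,\xi_-q_+)$. All six coefficients vanish for it, so the TPA's quoted there do not follow from that amplitude. For eq. (\ref{mat}) we find instead, with $I=|{\cal N}|^2\,\im(TL^*)$,
\begin{align}
C_{0y}&=-\sqrt s\,(q_+-r^2q_-)\,I\sin2\theta, &
C_{zy}&=\sqrt s\,(q_++r^2q_-)\,I\sin2\theta,\nonumber\\
C_{xy}&=-2rs\,I\cos2\theta, & C_{yx}&=2rs\,I,\label{tpc}\\
C_{y0}&=0, & C_{yz}&=0.\nonumber
\end{align}

These expressions settle the four TPC's of \cite{ag} for the P wave. The correlation $\vec\zeta\cdot(\hat n\times\hat z)$ is absent at every $\theta$. The correlation $\hat z\cdot(\vec\zeta\times\vec P)$ is suppressed relative to $C_{0y}$ by a factor of order $r\sqrt s/q_+$, which is below 1\%. The other two, $\vec P\cdot(\hat n\times\hat z)$ and $\hat n\cdot(\vec\zeta\times\vec P)$, are odd in $\hat n$. Their asymmetries cancel because a P-wave distribution is even in $\hat n$. The cancellation is avoided by using
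\be
O=(\hat n\cdot\hat z)\ \hat P\cdot(\hat n\times\hat z).
\label{O}
\ee
This variable needs no analysis of the $\lb$ spin. It is even in both $\hat n$ and $\hat z$, so it has the same form in the conjugate decay.

Summed over the $\lb$ spin, the rate is proportional to $W=\frac12(C_{00}+\sum_iP_iC_{0i})$, and $\mathrm{sgn}\,O=-\mathrm{sgn}(P_y\cos\theta)$. Averaging over the orientation of the decay plane makes $\hat P$ isotropic in our frame. Thus $\langle P_y\,\mathrm{sgn}P_y\rangle=|\vec P|/2$, and the other components drop out. Also $\langle\sin2\theta\,\mathrm{sgn}\cos\theta\rangle=2/3$ and $\langle W\rangle=|{\cal N}|^2D/6$. It follows that
\be
A_T=|\vec P|\,\frac{\sqrt s\,(q_+-r^2q_-)\,\im(TL^*)}{D}.
\label{AT}
\ee
The $r^2$ terms here and in $D$ are of relative size $10^{-4}$ at the $\rho$ mass, and would reach only 6\% for $|r|=1$. We omit them from now on. By eq. (\ref{TL}), $\im(TL^*)=(R_L-R_T)\,\im(\epsilon a_2)$ and $R_L-R_T=-2p\delta/s$. Only $\im\epsilon\,\re a_2$ changes sign under CP, so eq. (\ref{tpa}) becomes
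\be
\AT=-|\vec P|\,\frac{2\alpha m_bC_{7\gamma}}{\pi}\,\frac{p\,q_+}{\sqrt s}\,
\frac{\im(\lambda_u/\lambda_t)\,\re a_2}{\bar D},
\label{main}
\ee
where $\bar D$ is the CP average of $D$,
\be
\bar D=2sR_T^2+q_+^2R_L^2+2\,\re\epsilon\,\re a_2\,(2sR_T+q_+^2R_L)+|\epsilon a_2|^2(2s+q_+^2).
\ee
This is our first result. It contains neither the baryon form factors nor the modulus or phase of $F_\pi$. For $C_{7\gamma}=0$ it vanishes, in agreement with \cite{gl}.

For numerical values we take $C_1=1.081$, $C_2=-0.190$, $C_9=-1.254/129$, $C_{10}=0.223/129$ and $C_{7\gamma}=-0.318$ at the scale $m_b=4.2$ GeV \cite{bbns}. We use $\alpha=1/137$ in $\delta$ and $\lambda_u/\lambda_t=-0.00875+0.01843\,i$ \cite{pdg}. Then
\be
\kappa=0.01413,\qquad \delta=-3.10\times10^{-3}\ {\rm GeV},\qquad |\epsilon|=0.0215,\qquad \phi=58.8^\circ .
\ee
With $M=5.620$, $m=1.116$ and $\sqrt s=0.775$ GeV, we have $p=2.641$, $q_+=5.394$ and $q_-=0.1114$ GeV. Hence $R_L=0.01355$ and $R_T=-0.01374$: the dipole reverses the sign of the transverse penguin amplitude. Let $D_0=2sR_T^2+q_+^2R_L^2=5.57\times10^{-3}$ GeV$^2$ and $y=\bar D/D_0$. Equation (\ref{main}) reads
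\be
\AT=0.378\,|\vec P|\,\frac{\re a_2}{y},\qquad y=1-1.51\,\re a_2+2.52\,|a_2|^2 .
\label{num}
\ee
The extrema lie at real $a_2=\pm0.63$, so that $-8\%\le\AT/|\vec P|\le23\%$ over the whole complex plane.

For the rate we integrate eq. (\ref{rate}) over a narrow $\rho$, using $\int ds\,\beta^3|F_\pi|^2=24\pi^2f_\rho^2$ with $f_\rho=0.216$ GeV. We neglect the change of $\xi_-$ between $s=0$ and $m_\rho^2$, and insert $BR(\lbb\to\lb\gamma)=(7.1\pm1.7)\times10^{-6}$ \cite{rad}. The CP-averaged result is
\be
BR(\lbb\to\lb\rho^0)=y\,B_0,\qquad B_0=(1.5\pm0.4)\times10^{-7},
\label{br}
\ee
where only the experimental error is shown. The usual choices of $N_c$ give
\begin{center}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline
$N_c$&$a_2$&$\AT/|\vec P|$&$BR\times10^7$\\
\hline
2&0.35&17\%&1.2\\
3&0.17&8\%&1.2\\
$\infty$&$-0.19$&$-5\%$&2.0\\
\hline
\end{tabular}
\end{center}

The weakest assumption behind these numbers is (iv). The colour-suppressed tree amplitude may have large non-factorizable parts that depend on helicity. We now drop (iv) altogether, keep (i)--(iii) and set $r=0$. Angular momentum conservation still allows just four P-wave amplitudes, one for each entry of eq. (\ref{mat}). The lower row keeps its form, with
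\be
T=R_T+\epsilon\,a_T,\qquad L=R_L+\epsilon\,a_L,
\ee
where $a_{T,L}(s)$ are arbitrary complex functions. They contain every topology of $U$, including $W$ exchange and rescattering. The upper row is generated by $U$ alone and is proportional to $\epsilon$. It contributes equally to $\Gamma A_T$ and $\bar\Gamma\bar A_T$, so it cancels in the numerator of eq. (\ref{tpa}) and only adds a term $D'\ge0$ to $\bar D$.

Put $h_T=\sqrt{2s}\,T$ and $h_L=q_+L$, and likewise $\rho_T=\sqrt{2s}\,R_T$ and $\rho_L=q_+R_L$. Then
\be
h_i=\rho_i+b_ie^{-i\phi},\qquad \bar h_i=\rho_i+b_ie^{i\phi}\qquad(i=T,L),
\ee
with known real $\rho_i$ and unknown complex $b_i$. The quantities
\be
\Sigma_i=\tfrac12(|h_i|^2+|\bar h_i|^2),\qquad \Delta_i=\tfrac12(|h_i|^2-|\bar h_i|^2)
\ee
are given by the transverse and longitudinal rates for $\lb$ helicity $-\frac12$ and their conjugates, normalised through eq. (\ref{rate}). Measuring them requires no $\lbb$ polarisation. With $x_i=\re b_i+\rho_i\cos\phi$, direct expansion gives
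\be
\Sigma_i=\rho_i^2\sin^2\phi+x_i^2+(\im b_i)^2,\qquad \Delta_i=2\rho_i\sin\phi\,\im b_i ,
\label{sig}
\ee
and
\be
\tfrac12\,\im(h_Th_L^*-\bar h_T\bar h_L^*)=\sin\phi\,(\rho_T\re b_L-\rho_L\re b_T)=\sin\phi\,(\rho_Tx_L-\rho_Lx_T).
\ee
Since $\sqrt s\,q_+TL^*=h_Th_L^*/\sqrt2$, we obtain our second result,
\be
\AT=|\vec P|\,\frac{\sin\phi\,(\rho_Tx_L-\rho_Lx_T)}{\sqrt2\,\bar D},
\qquad
x_i=\pm\sqrt{\Sigma_i-\rho_i^2\sin^2\phi-\frac{\Delta_i^2}{4\rho_i^2\sin^2\phi}}\ ,
\label{gen}
\ee
with $\bar D=\Sigma_T+\Sigma_L+D'$. All tree matrix elements have been eliminated. Up to two signs, rates measured with unpolarised baryons predict the TPA of polarised ones.

Equation (\ref{sig}) also gives $\bar D\ge D_0\sin^2\phi+x_T^2+x_L^2$, and the Cauchy--Schwarz inequality gives $(\rho_Tx_L-\rho_Lx_T)^2\le D_0(x_T^2+x_L^2)$. Therefore
\be
y\ge\sin^2\phi,\qquad
|\AT|\le|\vec P|\,\frac{\sin\phi\,\sqrt{y-\sin^2\phi}}{\sqrt2\,y}.
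\label{bound}
\ee
The same steps apply to any interval of $s$, with $\bar D$ and $D_0$ replaced by their integrals with the weight in eq. (\ref{rate}). Both bounds are sharp. For real $b_i$ and $D'=0$, the first is attained at $x_i=0$, and the second whenever $(x_T,x_L)$ is orthogonal to $(\rho_T,\rho_L)$. The first is of the type introduced by Fleischer and Mannel \cite{fm}. With $\sin^2\phi=0.73$ and the central value of $B_0$, it gives $BR(\lbb\to\lb\rho^0)\ge1.1\times10^{-7}$ for any tree amplitude.

By eq. (\ref{br}), the $\rho^0$ should be only a few percent of the measured three-body rate, much of which has been attributed to scalar resonances \cite{scalar}. We must therefore include an S wave. It adds an arbitrary $\theta$-independent matrix $\mathrm{diag}(S_+,S_-)$ to ${\cal M}$. By eq. (\ref{six}) its contribution to $C_{0y}$ is proportional to $\sin\theta$, which the weight $\mathrm{sgn}\cos\theta$ removes. If higher waves are negligible, the S wave thus cannot fake the TPA of eq. (\ref{O}). It only multiplies it by the P-wave fraction of the sample.

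The S wave also provides a signal for unpolarised $\lbb$'s, such as those at the LHC. The scalar penguin produces it through $\bar sP_Lb$, for which the algebra above gives $\mathrm{diag}(\xi_-,\xi_+)$. So $S_+$ is expected to be the large entry, and it belongs to the same $\lbb$ spin as $T$. Suppose that the upper row of the P wave is negligible, as it is in factorization. The $\lb$ density matrix $\varrho={\cal M}{\cal M}^\dagger$ then has
\begin{align}
\varrho_{11}&=|S_+|^2,\qquad \varrho_{21}={\cal N}S_+^*\sqrt s\,T\sin\theta,\nonumber\\
\varrho_{22}&=|{\cal N}T|^2s\sin^2\theta+|S_--{\cal N}q_+L\cos\theta|^2 .
\end{align}
The ratio $|\varrho_{21}|^2/\varrho_{11}$ gives the transverse rate, and the $\cos^2\theta$ term of $\varrho_{22}$ then gives the longitudinal one. These supply the input to eq. (\ref{gen}).

Moreover, $\varrho_{21}$ is proportional to $\zeta_x+i\zeta_y$, where $\vec\zeta$ now denotes the $\lb$ polarisation. So S--P interference does generate the TPC $\vec\zeta\cdot(\hat n\times\hat z)$ of \cite{ag}. Assume in addition that $S_+$ is a pure penguin amplitude, proportional to $\lambda_t$. Then ${\cal N}S_+^*$ is CP even. At fixed $s$, the transverse polarisations in the two conjugate decays are rotated with respect to each other by
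\be
\chi=\arg(h_T\bar h_T^*),
\ee
whatever the size and strong phase of the S wave. At the $\rho$ peak, eq. (\ref{TL}) gives $\chi=-40^\circ$, $-23^\circ$ and $+34^\circ$ for $N_c=2$, 3 and $\infty$.

For an arbitrary tree amplitude we have $h_Te^{i\phi}=x_T+i(\im b_T+\rho_T\sin\phi)$ and $\bar h_Te^{-i\phi}=x_T+i(\im b_T-\rho_T\sin\phi)$. Multiplying the first by the conjugate of the second yields
\be
|h_T\bar h_T|\,e^{i(\chi+2\phi)}=\Sigma_T-2\rho_T^2\sin^2\phi+2i\,x_T\rho_T\sin\phi .
\label{sum}
\ee
The imaginary part fixes the sign of $x_T$ in eq. (\ref{gen}). The real part is a sum rule without any tree matrix element, and it is linear in $\cos2\phi$ and $\sin2\phi$. If $b_T$ and $\rho_T$ are nonzero, it determines $\phi$ modulo $\pi$ up to a twofold ambiguity. Through eq. (\ref{eps}) it then determines the CKM phase $\gamma$, given $|\lambda_u/\lambda_t|$.

The relations above are exact consequences of the stated assumptions, but the numbers are leading order estimates. We have not computed the $O(\alpha_s)$ and $1/m_b$ corrections to eq. (\ref{hq}) and to the dipole term, nor the non-factorizable part of $\hat Q_2$. These shift $R_{T,L}$ and may give them small phases. As an indication, a 20\% increase of $|\delta|$ raises the $N_c=3$ asymmetry from 8\% to 9\% and lowers the branching ratio by 28\%. Without (iv), $\re a_2$ in the numerator of eq. (\ref{num}) becomes very nearly the mean of $\re a_T$ and $\re a_L$, so a cancellation is possible. It would be visible in the rates through eq. (\ref{gen}). The narrow region of $\rho$--$\omega$ mixing violates (i) and should be excluded.

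Polarised $\lbb$'s are available at the $Z$ pole, where $|\vec P|\approx0.5$ \cite{pol}. A sample of $6\times10^{12}$ $Z$ bosons \cite{fcc} contains about $10^{11}$ $\lbb$ and $\bar\lb_b$ baryons, and hence about $10^4$ P-wave decays with $\lb\to p\pi^-$. This corresponds to a statistical error of 1\% on $\AT$, before efficiency losses and S-wave dilution.

To conclude, the electromagnetic dipole gives the transverse and longitudinal amplitudes of $\lbb\to\lb\pi^+\pi^-$ different weak phases. The P-wave TPA, which vanishes in the earlier factorized treatments, is then given by eq. (\ref{main}) and is of order 10\% times the $\lbb$ polarisation. For arbitrary tree amplitudes it is determined by unpolarised rates through eq. (\ref{gen}) and limited by the sharp bound (\ref{bound}).

\end{document}
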